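# Arbitrary scattering of localized solitons in a (2+1)-dimensional integrable system.

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ward's integrable chiral equation has exact solutions in which solitons scatter through $90^\circ$, or through $\pi/N$. This paper shows that, during a finite but arbitrarily long time, its solitons can be made to move in any way whatever. For slow motion, collisions included, we give explicit rational solutions whose energy density is close to a prescribed one, uniformly on the whole plane. The scattering angle, the impact parameter and the sizes of the solitons can all be chosen freely. For arbitrary speeds below that of light, we show that there are rational finite-energy solutions with solitons of prescribed sizes along any finite set of disjoint timelike curves.

## 1. Introduction.

The subject of this paper is the range of motions available to solitons in the plane. In theories of topological type, two solitons which meet head-on typically leave at right angles, and some energy is radiated [1, 2]. In integrable theories one expects much less to happen. The integrable chiral model at first appeared to bear this out, since its original multi-soliton solutions consist of lumps which keep their velocities [3].

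Right-angle scattering was then seen in this model numerically [4], and Ward [5] found an exact solution exhibiting it. His two solitons collide head-on, and spread out like $\sqrt{|t|}$. He asked what a nonzero impact parameter would do, and whether interacting solitons have to change size.

Ioannidou [6] obtained $\pi/N$ scattering of $N$ solitons. Further examples were given by Anand [7], and by Ioannidou and Manton [8]. (One can read off from eqn (3.11) of [8] that the lumps in one symmetric three-soliton collision have asymptotically constant height.) Dai and Terng [9] constructed all the soliton solutions, and left their dynamics for further study. A moduli-space approximation was proposed in [10], and recent accounts [11, 12] treat lump scattering as a feature of specially constrained kinematics. In all this work, one chooses a solution and then finds out how its lumps move.

We shall solve the converse problem: the motion is given, and an exact solution is found which performs it. It turns out that every motion can be approximated. The solutions belong to the class constructed in [9]; what is new is the control of their dynamics.

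The system is as follows. The field $J(t,x,y)$ takes values in SU(2), and satisfies
$$
\partial_t(J^{-1}J_t)-\partial_x(J^{-1}J_x)-\partial_y(J^{-1}J_y)+[J^{-1}J_y,J^{-1}J_t]=0. \tag{1}
$$
Its conserved energy [3] is the spatial integral of
$$
{\cal E}=-{\rm tr}\bigl[(J^{-1}J_t)^2+(J^{-1}J_x)^2+(J^{-1}J_y)^2\bigr]. \tag{2}
$$
We write $z=x+iy$ and $r=|z|$, and denote space-time points by $X=(t,z)$. A *rational solution* will mean a smooth finite-energy solution, rational in $(t,x,y)$, with $J=\pm I+O(r^{-2})$ as $r\to\infty$.

The travelling solitons of [3] depend on a rational function $f$ and a number $\mu$ with $|\mu|<1$. Put
$$
\xi=\frac{z+2t\mu+\bar z\mu^2}{1-|\mu|^2},\qquad \beta_\pm=\frac{\pm i-\mu}{1\mp i\bar\mu},
$$
and let $\Pi$ be the orthogonal projection onto the column vector $(1,f(\xi))$. With a convenient choice of constant factors, the solution is
$$
J={\rm diag}(1,\beta_-^{-1})\,\bigl[\Pi+\beta_-\beta_+^{-1}(I-\Pi)\bigr]\,{\rm diag}(1,\beta_+). \tag{3}
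$$
Its velocity is $v=-2\mu/(1+|\mu|^2)$, and $\xi$ is the complex coordinate in its rest frame. The choice $f(\xi)=\xi/c$ gives a single soliton of velocity $v$, size $|c|$ and phase $\arg c$, which we denote by $S_{v,c}$. The choice $\mu=0$ gives a static field $J_f$, with energy density
$$
e_f=\frac{16|f_z|^2}{(1+|f|^2)^2}. \tag{4}
$$

## 2. Scattering Solutions.

The first result concerns slow motion, and controls the energy density everywhere in the plane.

**Theorem 1.** *Let $f(z,\tau)$ be a polynomial in $z$ of degree $N\ge1$. Suppose that its coefficients are continuous functions of $\tau\in[-1,1]$, and that the leading one never vanishes. Given $\delta>0$, there are rational solutions $J_T$, with energy bounded independently of $T$, such that for all sufficiently large $T$*
$$
\bigl|{\cal E}(t,z)-e_f(z,t/T)\bigr|<\delta\qquad\hbox{for all }z\in{\bf C},\ |t|\le T. \tag{5}
$$
*Moreover, $J_T$ is within $\delta$ of $J_{f(\cdot,t/T)}$ for $r\le1/\delta$ and $|t|\le T$.*

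For example, choose any angle $\alpha$ and a large length $\ell$, and take
$$
f=\frac{z^2-\ell^2\tau^2}{1+2\ell|\tau|}\quad(\tau\le0),\qquad
f=\frac{z^2-e^{2i\alpha}\ell^2\tau^2}{1+2\ell|\tau|}\quad(\tau\ge0). \tag{6}
$$
Two solitons approach along the $x$-axis at constant speed, merge into a ring, and leave at the same speed along a line at angle $\alpha$. Whenever they are well separated, their size is close to 1. So a head-on collision can produce any scattering angle.

Solitons which do not collide can be steered individually.

**Corollary.** *Let $Z_1(\tau),\dots,Z_N(\tau)$ be continuous paths in the plane, distinct for each $\tau\in[-1,1]$, and let $c_j(\tau)>0$ be continuous. Given $\delta>0$, for all large $\ell$, and then all large $T$, there is a rational solution with*
$$
\Biggl|{\cal E}(t,z)-\sum_{j=1}^N\frac{16c_j^2}{\bigl(c_j^2+|z-\ell Z_j|^2\bigr)^2}\Biggr|<\delta \tag{7}
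$$
*for all $z\in{\bf C}$ and $|t|\le T$. Here $c_j$ and $Z_j$ are evaluated at $\tau=t/T$.*

In particular, solitons of constant size can be deflected through any angle at nonzero impact parameter. They can also orbit one another, or trace out any braid.

The second result removes the restriction to slow motion.

**Theorem 2.** *Let $\gamma_j(t)=(t,z_j(t))$, for $j=1,\dots,N$ and $|t|\le1$, be disjoint smooth curves with $|\dot z_j|<1$. Let $c_j(t)$ be smooth, nowhere-zero complex functions. Then there are rational solutions $J_\varepsilon$ such that, for each $j$,*
$$
J_\varepsilon\bigl(\gamma_j(t)+\varepsilon Y\bigr)\longrightarrow S_{\dot z_j(t),\,c_j(t)}(Y)\qquad\hbox{as }\varepsilon\to0. \tag{8}
$$
*The convergence holds with all $Y$-derivatives, uniformly for $|t|\le1$ and for $Y$ in bounded sets of space-time.*

Thus two solitons of fixed size may approach each other at nine-tenths of the speed of light, swerve through a right angle, and depart at any speeds less than 1. Since (1) is scale-invariant, one may equally think of solitons of size $|c_j|$ which follow the magnified curves for a time $2/\varepsilon$.

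## 3. Construction of Solutions.

We combine a triangular patching matrix, as in the Atiyah–Ward ansatz [13], with loop-group factorization. The use of factorization for chiral fields and for (1) is well established; see [14–16].

Equation (1) is the consistency condition for
$$
D_1\psi:=(\zeta\partial_x-\partial_y-\partial_t)\psi=A_1\psi,\qquad
D_2\psi:=(\zeta\partial_t-\zeta\partial_y-\partial_x)\psi=A_2\psi, \tag{9}
$$
where the $A_k$ do not depend on $\zeta$, and $J^{-1}$ is the value of $\psi$ at $\zeta=0$ [5]. Put $\lambda=i(\zeta-i)/(\zeta+i)$. Real values of $\zeta$ correspond to $|\lambda|=1$, and $\zeta=\infty,0$ correspond to $\lambda=i,-i$. Both $D_k$ annihilate
$$
w(X,\lambda)=z+2t\lambda+\bar z\lambda^2\qquad\hbox{and}\qquad s(X,\lambda)=\frac{w(X,\lambda)}{2\lambda}. \tag{10}
$$
On the unit circle, $s=t+{\rm Re}(z\bar\lambda)$ is real.

We need the following fact [14, Theorem 8.1.1]. Every smooth loop $G$ in GL$(2,{\bf C})$ factorizes uniquely as $G=\Psi B$, where $\Psi$ is unitary with $\Psi(i)=I$, and $B$ extends to an invertible holomorphic function in the disc. The factors depend smoothly on $G$, in the $C^\infty$ topology.

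Given a smooth complex function $F$ on ${\bf R}\times S^1$, factorize
$$
G=\begin{pmatrix}1&0\\ F(s(X,\lambda),\lambda)&1\end{pmatrix}=\Psi B \tag{11}
$$
at each point $X$. Let $F_-$ denote the part of $F(s(X,\lambda),\lambda)$ which contains only negative powers of $\lambda$.

**Lemma 1.** *The field $J=\Psi(-i)$ is a smooth* SU(2) *solution of (1). Its value at $X$ depends only on the loop $F_-$ at $X$, and does so smoothly.*

*Proof.* Since $D_kG=0$, we have
$$
M_k:=\Psi^{-1}D_k\Psi=-(D_kB)B^{-1}.
$$
The coefficients of $D_k$ have a simple pole at $\lambda=i$. But $\Psi(i)=I$ for all $X$, so $M_k$ is smooth on the whole circle.

The right-hand side shows that $(\lambda-i)M_k$ has no negative Fourier modes. The negative modes of $M_k$ therefore all have the same norm, and so they vanish. Since $M_k$ is also anti-Hermitian, it is independent of $\lambda$. Thus $\psi=\Psi^{-1}$ solves (9).

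Next, $\det\Psi=1/\det B$ has modulus one on the circle, and is holomorphic and nonzero inside. Hence it is constant, and equals 1. Finally, the non-negative modes of $F$ can be absorbed into $B$. ∎

Let ${\cal H}$ be the Hardy space of the disc. The space ${\cal W}=G{\cal H}^2=\Psi{\cal H}^2$ determines $\Psi$. It consists of the pairs $(p_1,p_2)$ such that $p_1$ and $p_2-F_-p_1$ belong to ${\cal H}$. We can find $\Psi$ explicitly in two cases.

Suppose first that $F_-=g/(\lambda-\mu)$, with $g$ independent of $\lambda$, and put $\beta=(\lambda-\mu)/(1-\bar\mu\lambda)$. The condition on $p_2$ says that $\beta p_2\in{\cal H}$, and that its value at $\mu$ is $g\,p_1(\mu)/(1-|\mu|^2)$. Hence
$$
{\cal W}={\rm diag}(1,\beta^{-1})\,[\Pi+\beta(I-\Pi)]\,{\cal H}^2,
$$
where $\Pi$ projects onto $(1,g/(1-|\mu|^2))$. This gives (3). In particular, $F_-=w(X,\mu)/(c(\lambda-\mu))$ gives $S_{v,c}$, and $F_-=f(z)/\lambda$ gives $J_f$.

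Suppose secondly that
$$
F=\sum_{m=0}^{n-1}b_m(w)\lambda^{-m-1}, \tag{12}
$$
where the $b_m$ are polynomials. Then $F_-=\sum_{j=0}^{n-1}\phi_j(X)\lambda^{-j-1}$, and $\phi_{n-1}=b_{n-1}(z)$. Let $H$ be the $n\times n$ Hankel matrix $(\phi_{j+k})$, with indices starting at 0 and with $\phi_j=0$ for $j\ge n$. The orthogonal projection onto the graph of $H$ is
$$
P=\begin{pmatrix}I\\ H\end{pmatrix}(I+H^*H)^{-1}\begin{pmatrix}I&H^*\end{pmatrix}.
$$
Define the $2\times2n$ matrix
$$
U(\lambda)=\begin{pmatrix}1&\lambda&\cdots&\lambda^{n-1}&0&\cdots&0\\ 0&0&\cdots&0&\lambda^{-1}&\cdots&\lambda^{-n}\end{pmatrix}.
$$
The space ${\cal W}$ is the orthogonal sum of $\lambda^n{\cal H}\oplus{\cal H}$ and the image under $U$ of the graph of $H$. Computing its reproducing kernel from this decomposition, and also from ${\cal W}=\Psi{\cal H}^2$, gives
$$
\Psi(\lambda)\Psi(\nu)^*={\rm diag}\bigl((\lambda\bar\nu)^n,1\bigr)+(1-\lambda\bar\nu)\,U(\lambda)PU(\nu)^*. \tag{13}
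$$
Letting $\nu\to i$ and $\lambda\to-i$, we obtain
$$
J={\rm diag}\bigl((-1)^n,1\bigr)+2\,U(-i)\,P\,U(i)^*. \tag{14}
$$
This is rational in $(t,x,y)$. By (13), $\Psi$ is a Laurent polynomial in $\lambda$. So, up to a scalar factor, $\psi$ has a single multiple pole in $\zeta$, and the solution is a higher uniton in the sense of [5].

Call (12) *admissible* if $b_{n-1}$ has degree $M\ge2$, and no other $b_m$ has higher degree. In that case, for bounded $t$ and large $r$, the matrix $H/\phi_{n-1}$ is bounded. It has ones on the anti-diagonal and zeros below it, so its inverse is bounded too. It follows that $H^{-1}=O(r^{-M})$ and $\nabla H^{-1}=O(r^{-M-1})$, where $\nabla$ denotes any first derivative in $(t,x,y)$.

Now $P$ is a smooth function of $H^{-1}$, so (14) gives $J=(-1)^nI+O(r^{-2})$ and ${\cal E}=O(r^{-6})$. Every admissible $F$ therefore yields a rational solution.

## 4. Slow Solitons.

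This section proves Theorem 1 and its corollary.

A small change in the coefficients of $f$ changes $e_f$ by a uniformly small amount, because the leading coefficient does not vanish. It also changes $J_f$ by a small amount on a given disc. So we may assume that $f$ is a polynomial in $\tau$, of degree at most $d$, where $d\ge1$.

Let $a(\tau)$ be the coefficient of $z^N$. We may further assume that the determinants
$$
\det\Biggl(\frac{a^{(j+l)}(\tau)}{(N+j+l)!}\Biggr)_{0\le j,l\le k},\qquad k=0,\dots,d, \tag{15}
$$
have no real zeros. To see this, note that the $k$th determinant at $\tau=0$ is a polynomial in the coefficients of $a$, and is nonzero when $a=\tau^k$. After a small perturbation of $a$, therefore, none of them vanishes identically. Replacing $a(\tau)$ by $a(\tau+i\eta)$, for a suitable small real $\eta$, then moves their zeros off the real axis. The case $k=d$ shows that $a$ has degree exactly $d$.

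Write $\partial_z^{-1}$ for integration from 0. In (12), take $n=d+1$ and
$$
b_m=(2T)^{-m}\,\partial_z^{-m}\partial_\tau^mf\,\big|_{\tau=0}. \tag{16}
$$
This is admissible, since $\deg b_m\le N+m$, with equality for $m=d$. Let $J_T$ be the resulting solution (14). Expanding $b_m(z+2t\lambda+\bar z\lambda^2)$ in powers of $\lambda$, and putting $\tau=t/T$, we find
$$
\phi_j=\sum_{l\ge0}(2T)^{-j-2l}\,\frac{\bar z^{\,l}}{l!}\,\partial_z^{-j-l}\partial_\tau^{\,j+2l}f. \tag{17}
$$
Only terms with $j+2l\le d$ occur. In what follows $|\tau|\le1$ and $T\ge1$, and all constants are independent of $T$. By (14), we have ${\cal E}\le C\Vert\nabla P\Vert^2$. There are three regions to consider.

*Bounded $z$.* By (17), $H\to{\rm diag}(f,0,\dots,0)$ as $T\to\infty$, together with its spatial derivatives, and $\partial_tH\to0$. The limiting matrix corresponds to $F_-=f/\lambda$. So $J_T-J_f$ and ${\cal E}-e_f$ tend to zero, uniformly on every disc.

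*Intermediate $z$.* Put $u=z/2T$. Then (17) has the form
$$
\phi_j=z^Nu^j\,q_j(\tau,1/z,|u|^2),\qquad q_j(\tau,0,0)=\frac{N!\,a^{(j)}(\tau)}{(N+j)!},
$$
where the $q_j$ are polynomials independent of $T$. Thus $H=z^NDQD$, where $D={\rm diag}(1,u,\dots,u^d)$ and $Q=(q_{j+k})$.

By (15), there are constants $R\ge1$ and $0<\kappa\le1$ such that the leading principal minors of $Q$ are bounded away from zero whenever $r\ge R$ and $|u|\le\kappa$. In this region we can write $Q=\hat L\hat\Delta\hat L^{\rm T}$, with $\hat L$ unit lower-triangular and $\hat\Delta$ diagonal. Both factors are bounded and have bounded inverses. Their first derivatives are $O(1/r)$, because the same is true of $\tau$, $1/z$ and $|u|^2$. Hence
$$
H=L\Delta L^{\rm T},\qquad L=D\hat LD^{-1},\qquad \Delta=z^ND^2\hat\Delta.
$$
The entries of $L$ below the diagonal are $u^{j-k}\hat L_{jk}$. So $L$ and $L^{-1}$ are bounded, and $\nabla L=O(|u|/r)=O(1/T)$. The diagonal entries $\Delta_k$ satisfy $|\nabla\Delta_k|\le C|\Delta_k|/r$, and $|\Delta_k|$ is comparable to $r^{N+2k}T^{-2k}$.

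The graph of $H$ is the image of the graph of $\Delta$ under ${\rm diag}((L^{\rm T})^{-1},L)$. This matrix stays in a compact subset of GL$(2n,{\bf C})$, which acts smoothly on the Grassmannian. The graph of $\Delta$ is an orthogonal sum of lines, and the $k$th line varies at the rate $|\nabla\Delta_k|/(1+|\Delta_k|^2)$. Therefore
$$
{\cal E}\le\frac C{T^2}+\frac C{r^2}\sum_{k=0}^d\frac{|\Delta_k|^2}{(1+|\Delta_k|^2)^2}\qquad(R\le r\le2\kappa T). \tag{18}
$$
This is $O(r^{-2})$. Its integral over the region is bounded independently of $T$, since $\int_0^\infty\chi^2(1+\chi^2)^{-2}\,d\chi/\chi$ is finite.

*Large $z$.* Suppose that $r\ge R$ and $|u|\ge\kappa$. After enlarging $R$ if necessary, $|\phi_d|$ is comparable to $r^N|u|^d$. Every term of (17) is $O(r^N|u|^{j+2l})$, and hence $O(|\phi_d|)$. As in section 3, this gives $H^{-1}=O(1/|\phi_d|)$.

A spatial derivative contributes a factor $O(1/r)$ to the bound on each term. A time derivative contributes $1/T=2|u|/r$, but it annihilates the terms with $j+2l=d$. So $\nabla H=O(|\phi_d|/r)$, and $\nabla H^{-1}=O(r^{-N-1})$. Hence ${\cal E}=O(r^{-2N-2})$.

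Together, these estimates bound the total energy independently of $T$. They also give ${\cal E}\le C/r^2$ for all $r\ge R$. Choose a disc outside which both $C/r^2$ and $e_f$ are less than $\delta/2$, and then take $T$ large. This gives (5), and proves Theorem 1. ∎

To prove the corollary, put $g(Z)=\prod_j(Z-Z_j)$. By interpolation there is a monic polynomial $p$ of degree $N$, depending continuously on $\tau$, such that $g'(Z_j)\,p(Z_j)^2=1/c_j$ for each $j$. Put $h=gp^2$ and $f=\ell\,h(z/\ell)$, so that
$$
e_f=\frac{16|h'(Z)|^2}{(1+\ell^2|h(Z)|^2)^2},\qquad Z=z/\ell.
$$
For bounded $z-\ell Z_j$, this tends to the $j$th term in (7) as $\ell\to\infty$. When $Z$ lies in a small disc of fixed radius about $Z_j$, it is at most $C(1+|z-\ell Z_j|^2)^{-2}$.

Outside these discs we have $|h'|^2\le C(|h|+|h|^2)$. For bounded $Z$ this is because $p$ divides $h'$ and $g$ is bounded away from zero; for large $Z$ it is because $|h'|\le C|h|$. So $e_f\le C/\ell$ there. Thus $e_f$ is uniformly close to the sum in (7) when $\ell$ is large, and Theorem 1 applies. ∎

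## 5. Fast Solitons.

To prove Theorem 2, we first find a function $F_j$ which produces the $j$th soliton on its own. We then approximate all the $F_j$ at once by a single polynomial. Passing from local to global solutions by a Runge-type theorem is the strategy used by Enciso and Peralta-Salas for vortices of the Gross–Pitaevskii equation [17]. The functions $F_j$ resemble those in the twistor description of fields with sources on world lines [18].

Extend the $c_j$ smoothly to all $t$, without zeros. Extend the curves smoothly as well, with bounded acceleration and with speeds at most $v_0<1$. Choose $\sigma>0$ such that they remain disjoint for $|t|\le1+2\sigma$. Write
$$
s_j(t,\lambda)=s(\gamma_j(t),\lambda),\qquad\hbox{so that}\qquad \dot s_j=\frac{v+2\lambda+\bar v\lambda^2}{2\lambda},\quad v=\dot z_j(t).
$$
On the unit circle, $\dot s_j\ge1-v_0$. Geometrically, each null plane $s={\rm const}$ meets $\gamma_j$ exactly once. We can therefore define a smooth function $F_j$ on ${\bf R}\times S^1$ by
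$$
F_j(s_j(t,\lambda),\lambda)=g_j(t),\qquad\hbox{where}\qquad \dot g_j=2(1+\bar v\mu)/c_j.
$$
Here $\mu=\mu(t)$ is the unique root of $v+2\lambda+\bar v\lambda^2$ in the closed unit disc. It satisfies $v=-2\mu/(1+|\mu|^2)$, as in section 1.

At the point $\gamma_j(t)+\varepsilon Y$, Taylor's formula gives
$$
\varepsilon^{-1}F_j=\varepsilon^{-1}g_j(t)+\dot g_j(t)\,\frac{w(Y,\lambda)}{v+2\lambda+\bar v\lambda^2}+O(\varepsilon).
$$
The first term is independent of $\lambda$, and the second has just one pole in the disc. Hence
$$
(\varepsilon^{-1}F_j)_-=\frac{w(Y,\mu)}{c_j(t)\,(\lambda-\mu)}+O(\varepsilon). \tag{19}
$$
This holds with all derivatives in $Y$ and $\lambda$, uniformly for $|t|\le1$ and bounded $Y$. The leading term is the loop which gives $S_{v,c_j(t)}(Y)$.

Let $K_j$ be the tube defined by $|t|\le1+\sigma$ and $|z-z_j(t)|\le\rho$.

**Lemma 2.** *There is a $\rho>0$, depending only on the curves, with the following property. Given smooth functions $F_1,\dots,F_N$ on ${\bf R}\times S^1$ and an integer $k$, there are admissible $F$ for which all the norms $\Vert(F-F_j)_-\Vert_{C^k(K_j\times S^1)}$ are arbitrarily small.*

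Theorem 2 follows from this. For each $\varepsilon$, choose an admissible $F$ such that $F_-$ is within $\varepsilon$ of $(\varepsilon^{-1}F_j)_-$ in $C^k(K_j\times S^1)$, for every $j$, with $k\ge1/\varepsilon$. Let $J_\varepsilon$ be the corresponding rational solution. Then (19) holds for $F_-$ as well, and Lemma 1 gives (8).

*Proof of Lemma 2.* We may allow all polynomials in $w$, $\lambda$ and $\lambda^{-1}$. Indeed, the terms with non-negative powers of $\lambda$ do not affect $F_-$. What remains can be made admissible by adding an arbitrarily small multiple of $w^M\lambda^{-n}$, with $M$ and $n$ large. These polynomials are $C^\infty$-dense on compact subsets of ${\bf R}\times S^1$.

*Duality.* Let $\Lambda_j$ be bounded linear functionals on $C^k(K_j\times S^1)$, such that $\sum_j\Lambda_j(F_-)=0$ for every polynomial $F$, and hence for every smooth $F$. By the Hahn–Banach theorem, it suffices to show that each $\Lambda_j(F_-)$ vanishes separately.

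For $0<|\nu|<1$ and $\omega\notin s(K_j,\nu)$, define
$$
C_j(\omega,\nu)=\Lambda_j\Biggl(\frac1{(\lambda-\nu)\,(\omega-s(X,\nu))}\Biggr). \tag{20}
$$
This is holomorphic in $(\omega,\nu)$, and vanishes at $\omega=\infty$. The negative part of $w^m/(\lambda-\nu)$ is $w(X,\nu)^m/(\lambda-\nu)$. So the coefficient of $\omega^{-m-1}$ in $C_j$ is
$$
(2\nu)^{-m}\,\Lambda_j\bigl((w^m/(\lambda-\nu))_-\bigr).
$$
It follows that $\sum_jC_j=0$ for large $|\omega|$.

We shall show that each $C_j$ vanishes for large $|\omega|$ when $\nu$ lies on a certain circle. By analyticity, its coefficients then vanish for all $\nu$. Expanding in $\nu$ gives $\Lambda_j((w^m\lambda^{-l-1})_-)=0$ for all $m,l\ge0$, which is what we need.

*Geometry.* Choose a closed annulus $A$ in $\frac12<|\nu|<1$, centred at 0, and so near the unit circle that ${\rm Re}\,\dot s_j$ has a positive lower bound for $\nu\in A$. Let $\Gamma$ be a concentric circle in its interior. Until the end of the proof, constants depend only on the curves unless stated otherwise.

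For $\nu\in A$, the curve $t\mapsto s_j(t,\nu)$ is a graph over the real $\omega$-axis, with uniformly bounded slope and curvature. The set $s(K_j,\nu)$ lies within $2\rho$ of it. Let $V^+$ and $V^-$ be the regions lying more than $C\rho$ vertically above and below this graph. We choose $C$ so that they avoid $s(K_j,\nu)$.

Say that $j$ is *clear up to time $t$* if, for every $\nu\in\Gamma$, the function $C_j(\cdot,\nu)$ extends holomorphically from ${\rm Re}\,\omega\ll0$ to the half-plane ${\rm Re}\,\omega<{\rm Re}\,s_j(t,\nu)$. By connectedness, the extension agrees with $C_j$ where this half-plane meets $V^\pm$.

For small $\rho$, every $j$ is clear up to time $-1-2\sigma$. If $j$ is clear up to time $1+2\sigma$, then $C_j(\cdot,\nu)$ extends to an entire function vanishing at infinity, and so is zero; such a $j$ can be discarded.

Suppose that the remaining indices are clear up to times $t_j$, with $|t_j|\le1+2\sigma$. We shall show that one of the $t_j$ can be increased by a fixed amount, provided that $\rho$ is below a fixed threshold. Finitely many such steps will then finish the proof.

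*Continuation on an arc.* On $\Gamma$, the functions ${\rm Re}\,s_j(t_j,\nu)$ are trigonometric polynomials of degree at most one in $\arg\nu$. They are distinct, because the points $\gamma_j(t_j)$ are distinct. So there is a value of $\nu$ at which one of them is strictly the smallest.

The possible values of the $t_j$ form a compact set. Hence there is a constant $\delta_0>0$ such that one can always find an index $j$, and a closed arc $\Gamma'\subset\Gamma$ of length $\delta_0$, with
$$
{\rm Re}\,s_j(t_j,\nu)+\delta_0\le{\rm Re}\,s_l(t_l,\nu)\qquad\hbox{for }\nu\in\Gamma'\hbox{ and all remaining }l\ne j.
$$
Fix this $j$, and evaluate $s_j$ and $\dot s_j$ at $t_j$ from now on. Since $C_j=-\sum_{l\ne j}C_l$ for ${\rm Re}\,\omega\ll0$, the function $C_j$ extends to ${\rm Re}\,\omega<{\rm Re}\,s_j+\delta_0$ whenever $\nu\in\Gamma'$.

*Continuation on the whole circle.* Here we use Hartogs' argument on radii of convergence. Choose a constant $h>0$ so small that, for all $\nu\in A$, we have $3h|\dot s_j|\le\delta_0$, and the open disc with centre $s_j+ih\dot s_j$ and radius $h|\dot s_j|$ lies above the graph. This is possible because the curvature is bounded. Expand
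$$
C_j\bigl(s_j+(ih+\eta)\dot s_j,\ \nu\bigr)=\sum_{n\ge0}\alpha_n(\nu)\,\eta^n. \tag{21}
$$
For a suitable constant $C'$, the closed disc $|\eta|\le h-C'\rho$ lies in $V^+$. So the $\alpha_n$ are holomorphic on $A$, and $|\alpha_n|\le M(h-C'\rho)^{-n}$ there, where $M$ may depend on $\Lambda_j$ and $\rho$. For $\nu\in\Gamma'$, the previous step shows that the radius of convergence is at least $2h$.

The functions $n^{-1}\log|\alpha_n|$, for $n\ge1$, are subharmonic and uniformly bounded above. Let $m\in(0,1)$ be a lower bound, on $\Gamma\setminus\Gamma'$, for the harmonic measure of $\Gamma'$ in the slit annulus $A\setminus\Gamma'$. It depends only on $A$, $\Gamma$ and $\delta_0$. The sub-mean-value inequality and Fatou's lemma give
$$
\limsup_{n\to\infty}\ n^{-1}\log|\alpha_n(\nu)|\le-(1-m)\log(h-C'\rho)-m\log(2h)
$$
for all $\nu\in\Gamma$. Since $2^m>1+m/2$, the radius of convergence of (21) is at least $(1+m/2)h$ once $\rho$ is small.

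The point $\omega=s_j$ corresponds to $\eta=-ih$. So the series converges in a disc of fixed radius about $s_j$. This disc contains the box of points lying horizontally within $\delta_1$ of $s_j$ and vertically within $\delta_1$ of the graph, for some constant $\delta_1>0$.

For small $\rho$, the box meets the disc $|\eta|<h-C'\rho$. Its intersections with $V^+$, with $V^-$, and with the half-plane ${\rm Re}\,\omega<{\rm Re}\,s_j$ are connected, and the third of these overlaps the first two. By the identity theorem, the series agrees in the box with $C_j$ on $V^+$, hence with the known extension on the half-plane, and hence with $C_j$ on $V^-$.

The box, the half-plane and $V^\pm$ together cover ${\rm Re}\,\omega<{\rm Re}\,s_j+\delta_1$. So $j$ is clear up to time $t_j+\delta_1/\sup|\dot s_j|$. This is the required step. It completes the proof of Lemma 2, and of Theorem 2. ∎

## 6. Concluding Remarks.

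The $90^\circ$ and $\pi/N$ scattering of [5, 6] reflects the simplicity of the solutions in which it was found. Once poles of high order are allowed, the positions and velocities of the lumps no longer predict their subsequent motion, even approximately.

The reason is that the prescribed solitons need not carry all the energy. In Theorem 1 the remainder is spread so thinly that it does not show in (5). The bound (18) singles out $d$ rings, with radii of order $T^{2k/(N+2k)}$ for $k=1,\dots,d$. The solutions are not claimed to be close to static ones in the energy norm, so there is no conflict with approximations such as [10].

Both theorems concern a finite interval of time, and say nothing about the limits $t\to\pm\infty$. The energy bound in Theorem 1 depends on $f$ and $\delta$. Theorem 2 describes the field only near the given curves, and it gives no bound on the total energy as $\varepsilon\to0$.

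Several questions remain. One is to find the least energy needed to produce a given motion to a given accuracy. Another is whether Theorem 1 extends from polynomials to general rational functions $f$, which would presumably need a non-triangular matrix in (11). Finally, one would like to know whether Theorem 2 has a version which, like Theorem 1, controls the energy density on the whole plane.
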